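\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Anisotropic Curvature Flows Realize Arbitrary Dynamics]{Anisotropic Curvature Flows Of Convex Hypersurfaces Realize Arbitrary Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flows of closed, smooth, uniformly convex hypersurfaces in $\R^{n+1}$, $n\ge3$, with speed $\beta^{-1}\psi(\nu)u^\alpha f^\beta$, where $\psi$ is a positive function of the normal, $u$ is the support function, and $f$ is a curvature function such as $1/H$. If $\beta>0$ and $\alpha+\beta\le1$, every recurrent shape is self-similar. We prove that if $-1\le(1-\alpha)/\beta<1$, then every finite-dimensional vector field occurs, up to an arbitrarily small error, on an invariant manifold of the normalized flow for a suitable $\psi$. In high dimensions the manifold can be made attracting. In particular, under mean curvature flow with a mobility, a convex hypersurface in $\R^4$ can shrink to a point while its shape changes chaotically.
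\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Much of the theory of curvature flows says that a convex hypersurface forgets its initial shape. It shrinks to a round point under the mean curvature flow \cite{Hu}, the Gauss curvature flow \cite{BCD} and, by recent work, the $\sigma_k$-curvature flow \cite{LWZZ}. Urbas \cite{Ur} and Gerhardt \cite{Ge} obtained round limits for expanding flows of degree one. Ding and Li \cite{DL1} did so for the speed $u^\alpha f^\beta$ with $\alpha\le0<\beta\le1-\alpha$. Here $u$ is the support function, and $f$ is a function of the principal radii whose dual $f_*$ is concave and vanishes on the boundary of the positive cone. Later they treated $\alpha\le0$, $\alpha+\beta>1$ as well \cite{DL2}.

In order to solve prescribed curvature problems, one multiplies the speed by a positive function $\psi$ of the normal. The self-similar solutions then satisfy
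\begin{equation}\label{soliton}
\psi u^{\alpha-1}f^\beta=\text{constant}.
\end{equation}
If $f^k$ is the $k$th elementary symmetric function $\sigma_k$ of the radii, this is the $L_p$ Christoffel--Minkowski problem. In that case the flow has a monotone integral quantity, which drives it towards solutions of \eqref{soliton}; see \cite{An97,Iv,SY,DL2}, and \cite{GL,An98} for curves. For $\sigma_k$ of the principal curvatures, solutions of \eqref{soliton} have been found by degree theory \cite{GG,HI}. It is natural to ask whether the flow is asymptotically self-similar for such curvature functions too. The question arises already for the mean curvature flow with a mobility, $\partial_tX=-\psi(\nu)H\nu$. We show that the answer is negative in a strong sense: these flows can imitate any finite-dimensional dynamical system.

Let $\alpha\in\R$ and $\beta\ne0$. We consider
\begin{equation}\label{flow}
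\frac{\partial X}{\partial t}=\frac1\beta\,\psi(\nu)\,u^\alpha f^\beta(\lambda_1,\dots,\lambda_n)\,\nu ,
\end{equation}
where $\nu$ is the outer unit normal and the $\lambda_i$ are the principal radii. The flow expands if $\beta>0$ and contracts if $\beta<0$. The function $f$ is smooth, positive, symmetric and homogeneous of degree one on the positive cone $\Gamma^+$, and $f_*(\kappa)=1/f(1/\kappa_1,\dots,1/\kappa_n)$. For an integer $m$ with $2\le 2m\le n-1$ we shall use the following condition.
\begin{itemize}
\item[$(C_m)$] $f_*$ extends to a smooth symmetric function with positive partial derivatives on a neighbourhood of the set of those $\kappa\in\overline{\Gamma^+}$ which have at most $2m$ zero entries.
\end{itemize}
The exponents are assumed to satisfy
\begin{equation}\label{range}
-1\le q<1,\qquad\text{where }q=\frac{1-\alpha}{\beta}.
\end{equation}

Write $\ell(u)$ for the mean value of $u$ over $\mS^n$. After rescaling to $\ell(u)=1$ and changing the time variable, \eqref{flow} becomes the normalized flow
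\begin{equation}\label{normal}
\partial_tu=\cF(u):=\cS(u)-\ell(\cS(u))\,u,\qquad \cS(u)=\frac1\beta\,\psi u^\alpha f^\beta(\nabla^2u+uI).
\end{equation}
Its phase space $\cK$ is the set of positive even functions $u$ in the little H\"older space $h^{2,1/2}(\mS^n)$ with $\nabla^2u+uI>0$ and $\ell(u)=1$. Our main results are the following.

\begin{theorem}\label{t1}
Let $n\ge3$, and assume $(C_1)$ and \eqref{range}. Let $Y$ be a smooth vector field on the closed unit ball $B^d\subset\R^d$, with $d$ arbitrary, and let $J\ge1$ and $\eps>0$. Then there are a smooth positive even function $\psi$, a $C^J$ embedding $\iota:B^d\to\cK$, and a vector field $\widetilde Y$ with $\|\widetilde Y-Y\|_{C^J}<\eps$, such that $\iota$ maps every integral curve of $\widetilde Y$ to a solution of \eqref{normal}. Each $\iota(y)$ is smooth, and $\|\iota(y)-1\|_{C^1}<\eps$.
\end{theorem}

\begin{theorem}\label{t2}
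Given $Y$, $J$ and $\eps$, there is an integer $m$ with the following property. If $(C_m)$ and \eqref{range} hold, then in Theorem \ref{t1} one can also arrange that $\iota$ maps each compact asymptotically stable invariant set of $\widetilde Y$ in the open ball to an asymptotically stable set of \eqref{normal} in $\cK$. If $Y$ is a polynomial of degree at most two, one can take $m=d$.
\end{theorem}

If $q>0$, both theorems remain true when the word ``even'' is deleted from them and from the definition of $\cK$.

\begin{corollary}\label{cor}
Let $n\ge3$, and assume $(C_1)$ and \eqref{range}.
\begin{itemize}
\item[(i)] For every $d\ge3$ there is a $\psi$ for which the limit shapes of some solution of \eqref{normal} form a closed $d$-dimensional manifold. On this manifold the flow has positive topological entropy and infinitely many periodic orbits. In particular, no function of the shape is strictly monotone along all solutions which are not self-similar.
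\item[(ii)] For every $L$ there is a $\psi$ for which $\psi u^{\alpha-1}f^\beta=1$ has at least $L$ smooth, even, uniformly convex solutions.
\item[(iii)] If $(C_3)$ holds, there is a $\psi$ for which \eqref{normal} has a Lorenz attractor, whose basin is open in $\cK$.
\end{itemize}
\end{corollary}

We comment on the hypotheses. Condition $(C_m)$ holds for $f_*=(\sigma_k/\sigma_l)^{1/(k-l)}$ with $0\le l<k\le n-2m$, and in particular for $f=1/H$. The range \eqref{range} contains all expanding flows with $\alpha\le1$ and $\alpha+\beta>1$, and all contracting flows with speed $\psi f_*^{\,p}$, $p\ge1$. Thus Theorem \ref{t1} applies to $\partial_tX=-\psi H\nu$ and to $\partial_tX=\psi H^{-p}\nu$, $p>1$, in $\R^4$. These flows have Lorenz attractors in $\R^8$.

The bound $q<1$ is sharp. Indeed, the computation in \cite[Lemma 3.2]{DL1} shows that along \eqref{flow} the function $W=\psi u^{\alpha-1}f^\beta$ satisfies
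\[
\partial_tW=Wf^{-1}\dot f^{ij}(uW_{ij}+2u_iW_j)+(1-q)W^2 .
\]
If $q\ge1$, the scale invariant ratio $\max W/\min W$ is therefore strictly decreasing unless the solution is self-similar. For $\beta>0$ this is exactly the range $\alpha+\beta\le1$. Some condition on $f$ is also needed, because of the monotone quantity for $\sigma_k$ of the radii. Note that $(C_m)$ is opposite to the assumption of \cite{DL1} that $f_*$ vanishes on $\partial\Gamma^+$. Our proof does not cover $n=2$, and for fixed $n$ the manifold which it produces is in general not attracting.

The realization of vector fields on center manifolds of semilinear parabolic equations goes back to Pol\'a\v cik \cite{Po}, and the passage through quadratic systems in Sect.~5 follows Vakulenko \cite{Va}. For the Euler equations in high dimensions see \cite{TdL}. The transversality condition in Definition \ref{crit} is a version of the strong Arnold hypothesis of \cite{CdV}, and two-scale expansions are classical \cite{BLP}. The difficulty in the present problem is that there is no free potential or nonlinearity. The weight $\psi$ only selects a self-similar hypersurface, and that hypersurface determines both the linear and the quadratic part of the flow. We overcome this by making the hypersurface almost flat in many thin layers, in the direction across each layer. The second moment of the large radius changes the effective linearized operator, and its third moment changes the quadratic term.

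The plan is as follows. Sect.~2 fixes the notation and collects the tools. In Sect.~3 we construct a model operator with an eigenvalue of high multiplicity. In Sect.~4 we reproduce its spectral properties by a convex hypersurface and adjust the quadratic term. The theorems and the corollary are proved in Sect.~5.

\section{Preliminary}
From now on $(C_m)$ and \eqref{range} are assumed. All functions and tensors are even, so that we work on $\mS^n/\{\pm1\}$. If $q>0$, the same text applies on $\mS^n$ itself. Symmetric $2$-tensors are identified with endomorphisms, and $a:b=\tr(ab)$. We put
\[
r[u]=\nabla^2u+uI .
\]
This is a Codazzi tensor, and for a support function its eigenvalues are the principal radii. We regard $f$ and $f_*$ as smooth functions of symmetric endomorphisms, with derivatives $\dot f$, $\ddot f$ and $\dot f_*$.

Let $r>0$ be a form on $T_x\mS^n$, and let $V$ be a subspace of codimension at most $2m$. Denote by $A_V$ the inverse of the restriction of $r$ to $V$, extended by zero on $V^\perp$, and set
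\[
\ba_V(r)=A_V\,\dot f_*(A_V)\,A_V .
\]
If $V=T_x\mS^n$, this is $f^{-2}\dot f(r)$. If $r=I$, it is a positive multiple of the orthogonal projection onto $V$.

\begin{lemma}\label{flat}
Let $V$ have codimension less than $2m$, let $\xi\notin V^\perp$, and put $V'=V\cap\xi^\perp$, $r_s=r+s\,\xi\otimes\xi$ and $t=(1+sA_V(\xi,\xi))^{-1}$. For $0<t\le2$,
\begin{equation}\label{D}
D(s):=\frac{\ba_V(r_s)}{\ba_V(r_s)(\xi,\xi)}=s^2D_2+sD_1+D_0(t).
\end{equation}
Here $D_2$ is a positive multiple of $\ba_{V'}(r)$, the function $D_0$ is smooth on $[0,2]$, and all three tensors depend smoothly on $(r,V,\xi)$.
\end{lemma}
\begin{proof}
Write $A=A_V$. By the formula for the inverse of a rank one perturbation, replacing $r$ by $r_s$ changes $A$ into
\[
A(t)=A_{V'}+t\,\frac{A\xi\otimes A\xi}{A(\xi,\xi)},\qquad\text{and}\qquad A(t)\xi=tA\xi .
\]
Hence $D(s)=t^{-2}\Theta(t)$, where $\Theta(t)=A(t)\dot f_*(A(t))A(t)/\dot f_*(A(t))(A\xi,A\xi)$. By $(C_m)$ this is smooth on $[0,2]$. Now apply Taylor's formula at $t=0$.
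\end{proof}

A \emph{pair} $(w,a)$ consists of a smooth function $w>0$ with $r[w]>0$, and a smooth tensor $a>0$. We associate with it
\[
\cA v=w\,\frac{a:r[v]}{a:r[w]},\qquad H[v]=r[v]-q\,\frac vw\,r[w].
\]
Then $\cA w=w$, and $\cA v=qv$ if and only if $a:H[v]=0$. The operator is unchanged when $a$ is multiplied by a positive function, or $w$ by a positive constant. The pair is called \emph{geometric} if $a$ is a positive multiple of $\dot f(r[w])$.

\begin{lemma}\label{spec}
Let $\cA=b:r[\cdot]$ and $\cA^j=b^j:r[\cdot]$, with smooth tensors $b,b^j$ lying between $C^{-1}I$ and $CI$. Suppose that for each smooth $\phi$ there are smooth $\phi^j$ with $\phi^j\to\phi$ and $\cA^j\phi^j\to\cA\phi$ uniformly. Then for large $j$:
\begin{itemize}
\item[(a)] on any given compact subset of the resolvent set of $\cA$, the resolvents of $\cA^j$ exist, are uniformly bounded on $C^0$, and converge strongly;
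\item[(b)] inside any given circle in that set, $\cA^j$ and $\cA$ have the same number of eigenvalues, counted with algebraic multiplicity;
\item[(c)] the eigenvalues of $\cA^j$ with real part at least $q-1$ are uniformly bounded.
\end{itemize}
\end{lemma}
\begin{proof}
For $z_0=nC+1$, the operators $(z_0-\cA^j)^{-1}$ are contractions of $C^0$ by the maximum principle. By the Krylov--Safonov estimate \cite{KS} they are uniformly bounded from $C^0$ to a H\"older space, so they are collectively compact. The hypothesis, applied to $\phi=(z_0-\cA)^{-1}h$ with $h$ smooth, shows that they converge strongly. Now (a) and (b) are the spectral approximation theorem for such sequences \cite[Chapter 4]{Ans}.

For (c), let $\cA^jv=zv$ with $\max|v|=1$. The real and imaginary parts of $e^{zt}v$ solve $\partial_t\phi=\cA^j\phi$. They are therefore uniformly bounded for $0\le t\le2$, and uniformly H\"older continuous for $1\le t\le2$. This bounds $|z|$ when $\operatorname{Re}z\ge q-1$.
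\end{proof}

\begin{definition}\label{crit}
A smooth family of pairs $(w_\tau,a_\tau)$, defined for $\tau$ near $0$ in $\R^{N^2}$, is \emph{critical of type $(N,N_+)$} if the following hold.
\begin{itemize}
\item[(1)] The number $q$ is a semisimple eigenvalue of $\cA_0$, with eigenspace $E$ of dimension $N$. No other eigenvalue has real part $q$, and exactly $N_+$ eigenvalues, counted with multiplicity, have larger real part.
\item[(2)] Let $P_\tau$ be the Riesz projection of $\cA_\tau$ for a small circle about $q$. Let $M(\tau)$ be the matrix of $\cA_\tau-q$ on its range in the basis $P_\tau v_i$, where $v_1,\dots,v_N$ is a basis of $E$. Then $M$ is a local diffeomorphism at $0$.
\end{itemize}
\end{definition}

We write $P=P_0$. Since $M(0)=0$, a smooth change of basis does not affect (2), and $\partial_\tau M(0)=P(\partial_\tau\cA)|_E$.

\begin{lemma}\label{persist}
Let $(w_\tau,a_\tau)$ be critical, and let $(w^j_\tau,a^j_\tau)$ be families defined on a fixed neighbourhood of $0$. Suppose that Lemma \ref{spec} applies to $\cA^j_{\tau_j}$ and $\cA_\tau$ whenever $\tau_j\to\tau$. Suppose also that for smooth $h$,
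\[
(z-\cA^j_\tau)^{-1}h\to(z-\cA_\tau)^{-1}h
\]
uniformly together with the first $\tau$-derivatives, for $\tau$ near $0$ and $z$ on a small circle about $q$. Then there are $\tau_j\to0$ such that, for large $j$, the family $(w^j_{\tau_j+\tau},a^j_{\tau_j+\tau})$ is critical of the same type.
\end{lemma}
\begin{proof}
By Lemma \ref{spec}, $P^j_\tau$ has rank $N$. By contour integration, $P^j_\tau v_i$ and $(\cA^j_\tau-q)P^j_\tau v_i$ converge together with their $\tau$-derivatives. So the matrices $M^j$ in the bases $P^j_\tau v_i$ converge to $M$ in $C^1$, and they have nondegenerate zeros $\tau_j\to0$. The rest of (1) follows from Lemma \ref{spec} for $\cA^j_{\tau_j}$ and $\cA_0$.
\end{proof}

By the $W^{2,p}$ estimates, the lemma applies in particular if $w^j=w$ and $a^j\to a$ in $C^1$ with respect to $(\tau,x)$.

Finally we state two standard theorems on invariant manifolds. A locally invariant graph is called \emph{attracting} if orbits approach it exponentially as long as they stay near it. In that case a compact invariant set in its interior which is asymptotically stable within the graph is asymptotically stable.

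\smallskip
\emph{Center manifolds} \cite{DPL,Mi}. Let \eqref{normal} depend smoothly on finitely many parameters, and let $L$ be its linearization at an equilibrium. For every $J$ and all nearby parameters there is a locally invariant graph over a neighbourhood of $0$ in the center subspace of $L$. It is of class $C^J$ jointly with the parameters, is tangent to that subspace at the equilibrium, and contains all nearby equilibria. It is attracting if $L$ has no eigenvalue with positive real part.

\smallskip
\emph{Slow manifolds} \cite{Fe,HPS}. Let $Z_0=(0,G(y,z))$ be a smooth vector field which vanishes on a smooth graph $z=z_0(y)$, and let the eigenvalues of $\partial_zG$ on that graph have negative real parts. Let $B$ be a closed ball. If $Z\to Z_0$ in $C^{J+1}$ near the graph over $B$, then $Z$ eventually has an attracting locally invariant graph over $B$, which tends to $z_0$ in $C^J$.

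\section{A Model Operator}
In this section $w=1$, so that $\cA-1=(\tr a)^{-1}a:\nabla^2$. Put $n'=n-2m\ge1$.

\begin{proposition}\label{model}
Let $j\ge1$, and suppose that $m=1$ or $j=1$. There is a critical family $(1,a_\tau)$ with
\begin{equation}\label{cone}
0<a_\tau<\frac{\tr a_\tau}{n'}\,I .
\end{equation}
If $m=1$, it has $N=2j+1$. If $j=1$, it has $N=m(m+2)$ and $N_+=1$.
\end{proposition}
\begin{proof}
\emph{Step 1: the operator.} Write $x=(x',x'')\in\mathbb C^{m+1}\times\R^{n'-1}$ and $\rho=|x'|=\cos\theta$. For $x'\ne0$, let $\Pi$ be the orthogonal projection onto $\{(\zeta,0):\zeta\perp\mathbb Cx'\}$. Its kernel is tangent to the great sphere of dimension $n'$ in $\mathbb Cx'\times\R^{n'-1}$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $0<\delta_0\le1$ define
\[
\delta(\rho)=\delta_0+(1-\delta_0)\chi(n\rho/\delta_0),\qquad a=I-(1-\delta)\Pi,\qquad T=\tr a=n'+2m\delta .
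\]
Then $a$ is smooth and satisfies \eqref{cone}. Since $\operatorname{div}\Pi=-2m\nabla\log\rho$, we have
\[
a:\nabla^2v=\varpi^{-1}\operatorname{div}(\varpi a\nabla v),\qquad \varpi=\exp\Big(2m\int_\rho^1\frac{1-\delta(s)}{s}\,ds\Big).
\]
The weight $\varpi$ is smooth and positive, and $\cA$ is self-adjoint in $L^2(T\varpi\,dx)$. We write its eigenvalues as $1-\mu$.

\emph{Step 2: the spectrum.} We separate variables. The eigenfunctions are products of a function $g(\theta)$, a spherical harmonic of bidegree $(i_1,i_2)$ in $x'$, and one of degree $i_3$ in $x''$. The equation for $g$ is
\begin{gather*}
-g''-\big((n'-2)\cot\theta-(1+2m\delta)\tan\theta\big)g'+Ug=\mu Tg,\\
U=\frac{(i_1-i_2)^2+\delta\,(4i_1i_2+2m(i_1+i_2))}{\cos^2\theta}+\frac{i_3(i_3+n'-3)}{\sin^2\theta}.
\end{gather*}
If $n'=2$, then $i_3\in\{0,1\}$ is the parity in $x''$. If $n'=1$, there is no variable $\theta$, the last term is absent, and $\mu=U/T$ with $\cos\theta=1$. Put $h=|i_1-i_2|+i_3$. The eigenfunction is even exactly when $h$ is even.

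For a quadratic form $B$ on $\R^{n+1}$, restricted to the sphere,
\begin{equation}\label{quad}
-a:\nabla^2B=2(T+1)B-2\tr B+2(1-\delta)\,\Pi:B .
\end{equation}
For harmonic forms of types $(2,0,0)$, $(1,0,1)$ and $(0,0,2)$, the last two terms vanish and the factor $g$ is positive. Integrating against the first eigenfunction of the same type shows that all eigenvalues of these types exceed $2$. By monotonicity of $U$, we get $\mu>2$ whenever $h\ge2$. In the same way, the linear functions show that $\mu\ge1$ if $h=1$.

Let $h=0$, so that the type is $(i,i,0)$. We claim that its second eigenvalue exceeds $2$. It is enough to take $i=0$ and $n'\ge2$. By \eqref{quad},
\[
-a:\nabla^2\rho^2=2(T+1)(\rho^2-c(\delta)),\qquad c(\delta)=\frac{2+2m\delta}{n'+1+2m\delta}.
\]
The function $c$ is increasing, and $\delta\ge\delta_0$, with equality where $\rho^2\ge c(\delta_0)$. Thus $\phi=|\rho^2-c(\delta_0)|$ satisfies $-a:\nabla^2\phi>2T\phi$ on each of the two intervals where it is positive. Both intervals therefore have first eigenvalue greater than $2$, with the Dirichlet condition at their common endpoint. One of them contains a nodal interval of the second eigenfunction, and the claim follows.

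Let $\mu_i$ be the first eigenvalue of type $(i,i,0)$. Then $0=\mu_0<\mu_1<\cdots$, and $\mu_j$ is continuous in $\delta_0$. For $\delta_0=1$ we have $\mu_j=2j(2j+n-1)/n>2$. As $\delta_0\to0$, the Rayleigh quotient of a fixed function $g$ of $\rho$ which vanishes near $\rho=0$ tends to
\[
\int_{\mS^{n'}}|\nabla g|^2\Big/\Big(n'\int_{\mS^{n'}}g^2\Big).
\]
The infimum of these limits is zero, since $\{\rho=0\}$ is empty or has codimension two in $\mS^{n'}$. So $\mu_j\to0$, and we can fix $\delta_0$ with $\mu_j=1-q\in(0,2]$.

The modes with $h=1$ are odd, and are admitted only if $1-q<1$. Hence $E$ is the first eigenspace of type $(j,j,0)$, and the only larger eigenvalues of $\cA$ are $1-\mu_i$ with $i<j$. Restriction to $\mS^{2m+1}=\{x''=0\}$ identifies $E$ with the harmonics of bidegree $(j,j)$. This proves (1) of Definition \ref{crit}, with the stated $N$ and $N_+$.

\emph{Step 3: transversality.} If $a$ is varied in the direction $b$, then for $v\in E$ the variation of $\cA v$ is $T^{-1}b:H[v]$. We show that the matrices $\int v_k\,b:H[v_i]\,\varpi\,dx$ fill $\R^{N\times N}$. Then $a_\tau=a+\sum\tau_lb_l$ is critical for suitable $b_l$. If they do not fill it, there is a nonzero matrix $(c_{ki})$ with
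\begin{equation}\label{arnold}
\sum_{k,i}c_{ki}\,v_k\,H[v_i]\equiv0 .
\end{equation}
We restrict this identity to $\mS^{2m+1}$. The functions $v\in E$ are invariant under the Hopf field $K=\sqrt{-1}\,x'$. So for $\zeta\perp\mathbb Cx'$,
\begin{equation}\label{hopf}
H[v](K,K)=(1-q)v,\qquad H[v](K,\zeta)=-dv(\sqrt{-1}\,\zeta).
\end{equation}

Let $j=1$, so that $v$ is a Hermitian form. If $H[v](x)=0$, then \eqref{hopf} gives $v(x)=0$ and $dv(x)=0$. Hence also $\nabla^2v(x)=0$, and the form is zero. Thus the $H[v_i](x)$ are linearly independent at each point of $\mS^{2m+1}$, and \eqref{arnold} forces $c=0$.

Let $m=1$. By the Hopf map, $E$ becomes the space of spherical harmonics of degree $j$ on $\mS^2$. There \eqref{arnold} and \eqref{hopf} give
\[
\sum c_{ki}v_kv_i=0,\qquad \sum c_{ki}v_k\,dv_i=0 .
\]
The complex solutions $c$ of these equations form a representation of $SO(3)$. If it is nonzero, it contains a nonzero vector fixed by the rotations about an axis. In the standard basis $Y_{-j},\dots,Y_j$, this vector is $\sum c_k\overline{Y_k}\otimes Y_k$, and the equations give $\sum c_k|Y_k|^2=\sum kc_k|Y_k|^2=0$. But $|Y_k|^2=|Y_{-k}|^2$ vanishes at the pole to order exactly $2|k|$. So $c_k+c_{-k}=0$ and $k(c_k-c_{-k})=0$ for every $k$, which is a contradiction.
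\end{proof}

\section{Hypersurfaces With Oscillating Curvature}
In this section we replace the model by a geometric family. We begin with the estimates for rapidly oscillating coefficients.

Let $\vartheta$ be a smooth function, let $\xi=\nabla\vartheta$, and let $K$ be a compact set on which $\xi\ne0$. A \emph{two-scale} function or tensor is a smooth $h(\tau,x,\omega,\eps)$, with $\omega\in\R/\mathbb Z$ and $\eps$ near $0$, which does not depend on $\omega$ for $x\notin K$. We write $h^\eps=h(\tau,x,\vartheta(x)/\eps,\eps)$, and $\langle h\rangle$ for the mean over $\omega$ at $\eps=0$. Given a positive definite two-scale tensor $b$, set
\[
[h]=\frac{\langle h/b(\xi,\xi)\rangle}{\langle1/b(\xi,\xi)\rangle}\ \text{ where }\xi\ne0,\qquad [h]=\langle h\rangle\ \text{ outside }K,
\]
and define $\cA^\eps=b^\eps:r[\cdot]$ and $\bar\cA=[b]:r[\cdot]$.

\begin{lemma}\label{homog}
As $\eps\to0$, the hypothesis of Lemma \ref{spec} holds for $\cA^\eps$ and $\bar\cA$, uniformly in $\tau$. Let $h$ be a two-scale function, let $z$ be in the resolvent set of $\bar\cA$, and put
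\[
\phi_\eps=(z-\cA^\eps)^{-1}h^\eps,\qquad \phi=(z-\bar\cA)^{-1}[h].
\]
Then $\phi_\eps\to\phi$ and $\partial_\tau\phi_\eps\to\partial_\tau\phi$. Moreover, for a two-scale function $\varrho$ supported in $K$,
\begin{equation}\label{hess}
r[\phi_\eps]=r[\phi]+\varrho^\eps\,\xi\otimes\xi+O(\eps).
\end{equation}
These statements are uniform in $x$ and locally uniform in $(\tau,z)$.
\end{lemma}
\begin{proof}
Let $\phi$ be any smooth solution of $(z-\bar\cA)\phi=[h]$. Where $\xi\neq0$, define $\varrho$ by
\[
b:(r[\phi]+\varrho\,\xi\otimes\xi)=z\phi-h\qquad\text{at }\eps=0 .
\]
The equation for $\phi$ says that $\langle\varrho\rangle=0$. In particular $\varrho=0$ outside $K$, and we extend it by zero. Let $Z$ be the periodic solution of $Z_{\omega\omega}=\varrho$ with mean zero. Then
\[
(z-\cA^\eps)(\phi+\eps^2Z^\eps)=h^\eps-\eps h_1^\eps
\]
for a two-scale function $h_1$. Taking $\phi$ arbitrary and $h=(z-\bar\cA)\phi$ proves the first assertion.

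Now repeat the construction for $h_1$, and for the next remainder $h_2$. This gives
\[
\phi_\eps=\sum_{i=0}^2\eps^i(\phi_i+\eps^2Z_i^\eps)+e,\qquad (z-\cA^\eps)e=\eps^3h_3^\eps,
\]
with $\phi_0=\phi$ and $Z_0=Z$. By Lemma \ref{spec}(a), $\|e\|_{C^0}=O(\eps^3)$. The Schauder estimate on balls of radius $\eps$ gives $\|e\|_{C^2}=O(\eps)$. Finally,
\[
(z-\cA^\eps)\partial_\tau e=\partial_\tau b^\eps:r[e]+\eps^3\partial_\tau h_3^\eps=O(\eps),
\]
so $\partial_\tau e=O(\eps)$.
\end{proof}

We next describe the oscillation. Fix a smooth $g_0\ge0$ supported in $[-1,1]$ with $\int g_0^2=1$. For a large height $R$ and a width $\delta\le R^{-2}$, define a periodic function of mean zero by
\[
g(\omega)=Rg_0(\omega/\delta)-R\delta\int g_0\qquad(|\omega|\le\tfrac12),
\]
and let $G$ be periodic with $G''=g$. Given a family $w=w_\tau$ and a smooth amplitude $\gamma(\tau,x)\ge0$ supported in $K$, put
\begin{equation}\label{osc}
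w^\eps=w+\eps^2\gamma\,G(\vartheta/\eps),\qquad s=\gamma g(\omega),\qquad r=r[w].
\end{equation}
Then $w^\eps\to w$ in $C^1$, and $r[w^\eps]$ comes from a two-scale tensor whose value at $\eps=0$ is $r_s$. This is positive definite for large $R$, because $s\ge-C/R$.

Let $a'$ be a positive definite two-scale tensor, and let $b$ be the coefficient tensor of the operator of the pair $(w^\eps,a'^{\,\eps})$. With $D'=a'/a'(\xi,\xi)$, we have at $\eps=0$
\begin{equation}\label{weights}
\frac b{b(\xi,\xi)}=D',\qquad \frac1{b(\xi,\xi)}=\frac{D':r+s}{w}.
\end{equation}
Since $\langle s\rangle=0$, the limit $\bar\cA$ is the operator of a pair $(w,\bar a)$, where $\bar a$ is proportional to $\langle D'\rangle$ on $K$ and to $a'$ elsewhere. By Lemmas \ref{homog} and \ref{persist}, if $(w,\bar a)$ is critical, then so is $(w^\eps,a'^{\,\eps})$ for small $\eps$, after a small shift of $\tau$.

\begin{proposition}\label{geom}
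Let $(1,a_\tau)$ be a critical family satisfying \eqref{cone}, and let $\eta>0$. There is a geometric critical family of the same type such that
\begin{equation}\label{round}
\|w_0-1\|_{C^1}<\eta,\qquad |r[w_0]-I|<\eta\ \text{ at some point}.
\end{equation}
\end{proposition}
\begin{proof}
We use families of the form
\begin{equation}\label{comp}
a_\tau=c_0\,\dot f(r[w_\tau])+\sum_{l}c_l^2\,\ba_{V_l}(r[w_\tau]).
\end{equation}
The sum is finite, and $c_0>0$ and $c_l\ge0$ are smooth functions of $(\tau,x)$. The space $V_l$ is the orthogonal complement of the gradients of $k_l$ smooth functions of $x$, where $1\le k_l\le2m$. These gradients are independent on a compact set which contains the support of $c_l$ for all $\tau$. We call $\sum k_l$ the \emph{order}. A family of order zero is geometric.

The given family has this form. Indeed, \eqref{cone} describes the interior of the convex cone generated by the orthogonal projections of rank $n'$. So at any point, for small $c_0$, the tensor $a_0-c_0\dot f(I)$ is a combination with positive coefficients of finitely many such projections, which span the symmetric tensors. Extend the corresponding subspaces by means of gradients. At nearby points and for small $\tau$ we can still solve for smooth positive coefficients. A partition of unity consisting of squares of nonnegative smooth functions now gives \eqref{comp}.

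It remains to lower the order by one while keeping criticality, the type and \eqref{round}. Single out one term $c^2\ba_{V'}$ of the sum. Write $V'=V\cap\xi^\perp$, where $\xi=\nabla\vartheta$ is the last of its gradients. Let $\bc(r)>0$ be the rest of \eqref{comp}, regarded as a function of $r$, and put $C(s)=\bc(r_s)/\bc(r_s)(\xi,\xi)$. Choose a compact set $K$ on which these gradients are independent, and a cutoff $0\le\zeta\le1$, supported in $K$ and equal to $1$ on the support of $c$. By Lemma \ref{flat}, the equation
\[
\gamma^2D_2=\frac{c^2\,\ba_{V'}(r)}{\bc(r)(\xi,\xi)}
\]
defines a smooth amplitude $\gamma\ge0$. Take $\delta=R^{-2}$ in \eqref{osc}. Let $0\le\chi(\omega)<1$ be smooth and periodic, equal to a constant $\chi_1$ for $|\omega|\le\delta$, and zero for $2\delta\le|\omega|\le\frac12$. Define
\[
a'=(1-\zeta^2\chi^2)\,\bc(r[w^\eps])+\zeta^2\chi^2\,\frac{\bc(r_s)(\xi,\xi)}{\ba_V(r_s)(\xi,\xi)}\,\ba_V(r[w^\eps]).
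\]
For fixed $\eps>0$, the family $(w^\eps,a'^{\,\eps})$ has the form \eqref{comp}, and its order is smaller by one. At $\eps=0$,
\[
D'=(1-\zeta^2\chi^2)C(s)+\zeta^2\chi^2D(s).
\]

We compute the mean of $D'$, with all errors measured in $C^1$ with respect to $(\tau,x)$. For $|\omega|>\delta$ we have $s=O(1/R)$, so this part contributes $C(0)+O(1/R)$. For $|\omega|\le\delta$, note that $s=0$ wherever $\zeta\ne1$. Choosing $\chi_1$ close enough to $1$, depending on $R$, we get there
\[
D'=(1-\zeta^2)C(0)+\zeta^2D(s)+O(1).
\]
By \eqref{D} this equals $g^2\gamma^2D_2+O(R)$. Since $\int_{|\omega|\le\delta}g^2\to1$, we conclude that
\[
\langle D'\rangle\to C(0)+\gamma^2D_2=\frac{a_\tau}{\bc(r)(\xi,\xi)}\qquad\text{as }R\to\infty .
\]
Outside $K$ nothing has changed. By Lemma \ref{persist}, $(w,\bar a)$ is critical for large $R$, after a small shift of $\tau$. Fix such an $R$, and then take $\eps$ small. This gives a critical family of lower order and the same type.

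The first condition in \eqref{round} is clearly preserved. The second holds on a nonempty open set. For small $\eps$, this set contains a point which lies outside $K$ or has $\vartheta/\eps\in\frac12+\mathbb Z$. At that point $r[w^\eps]=r+O(1/R)+o(1)$ as $\eps\to0$, so the second condition is preserved too.
\end{proof}

We turn to the quadratic part of the flow. Let a geometric critical family be given, scaled so that $\ell(w_\tau)=1$, and put
\[
\psi_\tau=w_\tau^{1-\alpha}f(r[w_\tau])^{-\beta}.
\]
For this weight, $\cS(w_\tau)=w_\tau/\beta$ and $D\cS(w_\tau)=\cA_\tau+\alpha/\beta$. Hence $w_\tau$ is an equilibrium of \eqref{normal}, with linearization
\begin{equation}\label{lin}
L_\tau v=(\cA_\tau-q)v-\ell\big((\cA_\tau-q)v\big)w_\tau\qquad\text{on }\ker\ell .
\end{equation}
This is $\cA_\tau-q$ acting modulo $\R w_\tau$. So the spectrum of $L_0$ is that of $\cA_0-q$, with the eigenvalue $1-q$ removed once. Write $w=w_0$. The center subspace consists of the functions $\hat v=v-\ell(v)w$ with $v\in E$, and we have $Pw=0$, $P\hat v=v$ and $PL_0=0$. Define a quadratic map $Q:E\to E$ by
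\[
Q(v)=\tfrac12\,P\,D^2\cF(w)(\hat v,\hat v)=\tfrac12\,P\,D^2\cS(w)(\hat v,\hat v)-\ell\big(D\cS(w)\hat v\big)\,v .
\]
Since $\cA_0\hat v=qv-\ell(v)w$, and $\ddot f(r[w],\cdot)=0$ by homogeneity,
\begin{equation}\label{Q}
Q(v)=\tfrac12\,P\Big(\frac wf\,\ddot f(H[v],H[v])\Big)+O(\|v\|_{C^0}^2).
\end{equation}
The constant in the last term depends only on $\alpha$, $\beta$, the norm of $P$ on $C^0$, and positive bounds for $w$.

We call $Q$ \emph{$p$-rich} if there is a $p$-dimensional subspace $E_1\subset E$ such that the linear map $\operatorname{Sym}^2E_1\to E/E_1$ induced by $Q$ is injective. This is an open condition, and it is unchanged when $Q$ is multiplied by a nonzero number.

\begin{proposition}\label{rich}
If $N\ge p(p+3)/2$, there is a geometric critical family of the type given in Proposition \ref{geom}, with $w_0$ arbitrarily $C^1$-close to $1$, for which $Q$ is $p$-rich.
\end{proposition}
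\begin{proof}
Start with the family of Proposition \ref{geom}, with $\eta$ small.

\emph{Step 1: choice of points and directions.} For a point $x$ and a tangent vector $\xi\neq0$, consider the linear functional
\[
k_{x,\xi}(v)=\ba_{\xi^\perp}(r[w]):H[v](x)\qquad(v\in E).
\]
We claim that these functionals span $E^*$. The projections onto hyperplanes span the symmetric tensors. By \eqref{round}, so do the tensors $\ba_{\xi^\perp}(r[w])$ at each point of some open ball. If all the functionals vanish at $v$, then $r[v]=(qv/w)\,r[w]$ on this ball. The Codazzi equations show that $qv/w$ is constant there. If $q\ne0$, then $v$ is a multiple of $w$ on the ball, and the multiple is zero because $q\ne1$. If $q=0$, then $v$ is linear on the ball. Unique continuation \cite{Ar} gives $v=0$ in the first case. In the second case it shows that $v$ is linear on $\mS^n$, and so $v=0$ since $v$ is even. This proves the claim.

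Write $Ph=\int h\,\bm\,dx$ with a smooth $E$-valued function $\bm$. The components of $\bm$ are linearly independent solutions of the adjoint equation. By unique continuation, the values of $\bm$ on any nonempty open set span $E$.

Let $p'=p(p+1)/2$, and choose $p'$ independent functionals $k_i=k_{x_i,\xi_i}$. Moving the points slightly, one after another, we make them distinct and make the vectors $\bm(x_i)$ independent. The map
\[
Q_0(v)=\sum_{i=1}^{p'}k_i(v)^2\,\bm(x_i)
\]
is then $p$-rich. Indeed, for a generic linear map $\R^p\to E$, the pullbacks of the $k_i^2$ form a basis of the quadratic forms on $\R^p$. Since $N\ge p+p'$, such a map is also injective modulo the span of the $\bm(x_i)$.

\emph{Step 2: the oscillation.} Choose $\vartheta$ with $\nabla\vartheta(x_i)=\xi_i$, and let $K$ be a union of small closed balls about the $x_i$. Apply Lemma \ref{flat} with $V=T_x\mS^n$. Choose an amplitude $\gamma(x)\ge0$ concentrated near the $x_i$, with suitable masses, such that
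\[
Q_*(v)=P\Big(\frac{w\,\gamma^3\,(D_2:H[v])^2}{D(0):r}\Big)
\]
is so close to $Q_0$ that it is $p$-rich. We use \eqref{osc} with $\delta=R^{-5/2}$ and $a'=\dot f(r[w^\eps])$. The new family is geometric, and $D'=D(s)$. As $R\to\infty$,
\[
\langle|g|\rangle\to0,\qquad\langle g^2\rangle\to0,\qquad\langle g^3\rangle\to\infty .
\]
By \eqref{D}, $\langle D(s)\rangle\to D(0)$ in $C^1$. So $(w,\bar a)$ is critical at parameters $\tau_R\to0$. Its projections $P^R$ are uniformly bounded and converge strongly to $P$. For $v\in E$, its eigenfunctions $v^R=P^Rv$ converge to $v$ in $C^2$, by the Schauder estimates.

Fix $R$. In this paragraph $w$, $r$ and $H=H[v^R]$ are taken at $\tau_R$. For small $\eps$ the oscillating family is critical at parameters tending to $\tau_R$, with projections $P^\eps$ and eigenfunctions $v^\eps=P^\eps v^R$. Let $H^\eps$ be the tensor $H[v^\eps]$ formed with $w^\eps$. Integrating \eqref{hess} along the contour, we see that $H^\eps-H$ is a bounded multiple of $\xi\otimes\xi$ supported in $K$, up to $o(1)$. The equation $\dot f(r[w^\eps]):H^\eps=0$ determines this multiple on $K$:
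\[
H^\eps=\widetilde H+o(1),\qquad \widetilde H=H-(D(s):H)\,\xi\otimes\xi .
\]
Outside $K$ we set $\widetilde H=H$. By Lemma \ref{homog}, the main term in \eqref{Q} converges as $\eps\to0$ to
\[
\tfrac12P^R[h],\qquad h=\frac{w}{f(r_s)}\,\ddot f(r_s)(\widetilde H,\widetilde H).
\]
To compute $[h]$ on $K$, define $S(t)$ near $t=0$ by $S(0)=s$ and
\[
f(r+tH+S(t)\,\xi\otimes\xi)=f(r_s).
\]
Differentiating twice gives $h/b(\xi,\xi)=-S''(0)$. On the other hand $S'=-D(S):H$, where $D$ is formed with $r+tH$. Differentiating this and using \eqref{D}, we obtain
\[
S''(0)=(\partial_sD:H)(D:H)-(\partial_rD\cdot H):H=2s^3(D_2:H)^2+O(1+s^2).
\]
Together with \eqref{weights} this gives
\[
[h]=-\frac{2w\,\gamma^3(D_2:H)^2}{\langle D(s)\rangle:r}\,\langle g^3\rangle+O(1),
\]
uniformly in $R$. Outside $K$ we have $[h]=O(1)$.

The last term in \eqref{Q} is bounded independently of $R$ when $\eps$ is small. To see this, observe that it is the sum of a bounded term and $P^\eps$ applied to a quadratic expression in $v^\eps$ and $\ell(v^\eps)$. That expression converges uniformly, and $P^\eps\to P^R$ strongly. Identify the eigenspaces by $v\mapsto v^\eps$, and let first $\eps\to0$ and then $R\to\infty$. We have shown that $Q/\langle g^3\rangle\to-Q_*$. So $Q$ is $p$-rich for large $R$ and small $\eps$.
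\end{proof}

\section{Proof Of Theorems 1.1 And 1.2}
\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By approximation we may assume that $Y$ is a polynomial of degree at most $\Lambda$, where $\Lambda\ge2$. If $\Lambda=2$, put $p=d$. Otherwise let $p$ be the number of monomials in $d$ variables with degree between $1$ and $\Lambda$. In Proposition \ref{model}, take $m=1$ and $j$ large for Theorem \ref{t1}, and take $j=1$ and $m=p$ for Theorem \ref{t2}. In both cases $N\ge p(p+3)/2$. Propositions \ref{geom} and \ref{rich} give a geometric critical family with $\ell(w_\tau)=1$, with $w_0$ as $C^1$-close to $1$ as we wish, and with a $p$-rich $Q$. In the second case $N_+=1$, so $L_0$ has no eigenvalue with positive real part.

\emph{Step 1: the center manifold.} For small $\tau$ and $e\in E$, consider \eqref{normal} with
\[
\psi=\psi_\tau\,(1+\beta e/w_\tau).
\]
Then $\cF(w_\tau)=e-\ell(e)w_\tau$. Take a center manifold of class $C^{J+5}$, with coordinate $v=P(u-w_\tau)\in E$. The flow on it is $\dot v=\mathcal Y(v,\tau,e)=P\cF(u)$. Because $PL_0=0$, we have
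\[
\mathcal Y(0,\tau,0)=0,\qquad \partial_e\mathcal Y(0)=\operatorname{id},\qquad \mathcal Y(v,0,0)=Q(v)+O(|v|^3).
\]
By \eqref{lin}, $\partial_v\mathcal Y(0,\tau,0)$ is conjugate to $M(\tau)$ by a matrix $I+O(\tau)$. After a linear change of parameters we may therefore regard $\tau$ as an endomorphism of $E$, with $\partial_v\mathcal Y(0,\tau,0)=\tau+O(|\tau|^2)$. For any $e_0\in E$ and any endomorphism $M_0$, Taylor's formula gives
\begin{equation}\label{scaled}
s^{-2}\mathcal Y(sv,sM_0,s^2e_0)\to e_0+M_0v+Q(v)\qquad\text{as }s\to0^+,
\end{equation}
in $C^{J+2}$ on bounded sets. Up to a positive constant factor, the left side is the reduced vector field in a rescaled coordinate.

\emph{Step 2: quadratic vector fields.} Write $E=E_1\oplus E_2$ and $Q=(Q_1,Q_2)$, where $E_1\cong\R^p$ is given by $p$-richness. Let $Z(\xi)=e_0+M_1\xi+Z_2(\xi)$ be any vector field of degree at most two on $E_1$, with quadratic part $Z_2$. By richness there is a linear map $T:E_2\to E_1$ with $Z_2=Q_1+TQ_2$ on $E_1$. For small $\lambda>0$, use the coordinates $v=\xi+\lambda\eta$, with $\xi\in E_1$ and $\eta\in E_2$, and set $M_0v=M_1\xi+T\eta-\eta$. The limit system in \eqref{scaled} becomes
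\[
\dot\xi=e_0+M_1\xi+T\eta+Q_1(\xi+\lambda\eta),\qquad \lambda\dot\eta=-\eta+Q_2(\xi+\lambda\eta).
\]
Choose $s$ so small that, in these coordinates and on a large fixed ball, the error in \eqref{scaled} is at most $\lambda^2$ in $C^{J+2}$. After multiplication by $\lambda$, the vector field tends to $(0,-\eta+Q_2(\xi))$. The slow manifold theorem gives an attracting locally invariant graph over any prescribed ball of $E_1$, which tends to $\eta=Q_2(\xi)$ in $C^{J+1}$. Hence the equation for $\xi$ on this graph tends to $\dot\xi=Z(\xi)$ in $C^{J+1}$. If $\Lambda=2$, we take $Z=Y$ and skip the next step.

\emph{Step 3: polynomial vector fields.} Index the coordinates $\xi_I$ of $E_1$ by the monomials $y^I$ with $1\le|I|\le\Lambda$. Write $\xi=(y,z)$, where $y$ collects the coordinates with $|I|=1$. There is an affine map $A$ with $A(y,z)=Y(y)$ on the graph $z_I=y^I$. For each $I$ with $|I|\ge2$, choose a factorization $y^I=y_iy^{I'}$. Let $Z$ be the quadratic vector field
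\[
\dot y=\delta A(y,z),\qquad \dot z_I=-z_I+y_i\,\xi_{I'} .
\]
By Step 2 we can realize it on a large fixed ball, with an error at most $\delta^2$ in $C^{J+1}$. For $\delta=0$, the graph $z_I=y^I$ consists of equilibria, and the $z$-derivative of the second equation is triangular with diagonal entries $-1$. So for small $\delta>0$ there is an attracting locally invariant graph over a neighbourhood of $B^d$. The equation on it is $\dot y=\delta\widetilde Y(y)$, where $\widetilde Y\to Y$ in $C^J$ as $\delta\to0$.

\emph{Conclusion.} Let $\iota$ be the composition of these graphs and linear coordinate changes. Multiplying $\psi$ by a positive constant multiplies $\cF$ by the same constant, and this removes the constant changes of time made above. Each $\iota(y)$ lies on a solution defined on an open time interval, so it is smooth by parabolic regularity. It is close to $w_0$ when $s$ is small. This proves Theorem \ref{t1}. In the case of Theorem \ref{t2} the center manifold is attracting as well. Asymptotic stability therefore passes from each graph to the next, and finally to $\cK$.
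\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The suspension of a hyperbolic automorphism of the $(d-1)$-torus is a transitive Anosov flow on a closed $d$-manifold. It has positive topological entropy and infinitely many periodic orbits, and it is structurally stable \cite{KH}. Embed the manifold in the interior of a Euclidean ball. Extend the vector field to a field $Y$ which contracts the normal directions so strongly that the manifold is normally hyperbolic. By \cite{HPS}, every $\widetilde Y$ which is $C^1$-close to $Y$ has a nearby invariant manifold, and the flow on it is orbit equivalent to the suspension. It thus has a dense forward orbit, positive entropy and infinitely many periodic orbits. Now apply Theorem \ref{t1}. No function is strictly monotone along a periodic orbit.

(ii) Apply Theorem \ref{t1} to a field with $L$ nondegenerate zeros. This gives $L$ solutions of \eqref{soliton} in $\cK$. Since $\alpha+\beta\ne1$, each can be rescaled so that the constant is $1$.

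(iii) The Lorenz vector field is quadratic on $\R^3$, and its attractor persists under small perturbations \cite{Tu}. Rescale it into the unit ball and apply Theorem \ref{t2} with $m=3$.
\end{proof}

\renewcommand{\refname}{Reference}
\end{document}
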